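\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\matS}{\mathbb{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\bb}{\partial}
\newcommand{\wdtM}{\widetilde{M}}
\newcommand{\vare}{\varepsilon}

\title[The sharp boundary inequality for simplicial volume]{The sharp boundary inequality for the simplicial volume of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact hyperbolic $3$-manifold $M$ with geodesic boundary satisfies $\|M,\bb M\|\geq \frac{11}{6}\|\bb M\|$, and that $\|M,\bb M\|\leq\frac{22}{3}t$ if $M$ has an ideal triangulation with $t$ tetrahedra. Both constants are optimal. As a consequence, the manifolds of least Riemannian volume with boundary of genus $g$ have simplicial volume $\frac{22}{3}(g-1)$, up to an error of at most $5$. Bucher, Frigerio and Pagliantini conjectured that these manifolds also minimize the simplicial volume. Our results show that they do so up to an additive constant which does not depend on $g$.
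\end{abstract}
\maketitle

\section*{Introduction}
The simplicial volume $\|M,\bb M\|$ of a compact oriented manifold is the infimum of the $\ell^1$-norms of its real fundamental cycles~\cite{Gromov}. It is multiplicative under finite coverings, and this extends the definition to nonorientable manifolds. For a closed hyperbolic $n$-manifold it equals $\vol(M)/v_n$, where $v_n$ is the volume of the regular ideal simplex~\cite{Gromov,Thurston}.

This formula fails in the presence of geodesic boundary. Jungreis~\cite{Jung} showed that in this case $\|M,\bb M\|>\vol(M)/v_n$ for $n\geq 3$. Frigerio and Pagliantini~\cite{FP} showed that the ratio of the two sides is close to $1$ when the boundary is small compared with $M$, and the converse for $n\geq4$ is proved in~\cite{BFP17}. The present paper is about the opposite regime in dimension three, where the boundary is as large as it can be. From now on, hyperbolic manifolds are compact, connected and $3$-dimensional, with nonempty geodesic boundary.

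\subsection*{Two sharp inequalities}
For the Riemannian volume, the effect of the boundary is described by Miyamoto's sharp inequality $\vol(M)\geq G\cdot\|\bb M\|$, where $G$ is Catalan's constant and $\|\bb M\|=2|\chi(\bb M)|$ (see~\cite{Miy}). For the simplicial volume, Bucher, Frigerio and Pagliantini~\cite{BFP15} proved that
\[
\|M,\bb M\|\geq \tfrac34\|\bb M\|\qquad\text{and}\qquad \|M,\bb M\|\geq\tfrac54\|\bb M\| ,
\]
respectively for all $3$-manifolds and for the aspherical, boundary irreducible ones. Equality holds for handlebodies and for products of a surface with an interval. Neither family is hyperbolic in our sense. Our main result determines the constant for hyperbolic manifolds.

\begin{thm_intro}\label{lower:thm}
Every hyperbolic $3$-manifold $M$ with geodesic boundary satisfies
\[
\|M,\bb M\|\geq\frac{11}{6}\,\|\bb M\|\ .
\]
The constant $11/6$ is optimal.
\end{thm_intro}

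Optimality follows from a construction of efficient cycles.

\begin{thm_intro}\label{upper:thm}
If a hyperbolic $3$-manifold $M$ with geodesic boundary has an ideal triangulation with $t$ tetrahedra, then
\[
\|M,\bb M\|\leq\frac{22}{3}\,t\ .
\]
The constant $22/3$ is optimal.
\end{thm_intro}

\subsection*{The smallest manifolds}
Fix $g\geq2$. Following~\cite{BFP17}, let $\overline\calM_g$ be the set of hyperbolic manifolds with connected boundary of Euler characteristic $2-2g$. Let $\calM_g\subseteq\overline\calM_g$ consist of those having an ideal triangulation with $g$ tetrahedra. This set is nonempty, and its elements are precisely the minimizers of the Riemannian volume in $\overline\calM_g$ (see~\cite{Miy,FMP}).

\begin{conj}[{\cite[Conjecture 4]{BFP17}}]
The minimizers of the simplicial volume in $\overline\calM_g$ are precisely the elements of $\calM_g$. Among all hyperbolic $3$-manifolds with geodesic boundary, the minimizers are the elements of $\calM_2$.
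\end{conj}

Frigerio and Moraschini~\cite{FM} proved the analogous statement for their ideal simplicial volume. For the simplicial volume itself, the lower bounds of~\cite{BFP17} on $\overline\calM_g$ are $6.461$, $10.882$ and $15.165$ for $g=2,3,4$, and $5(g-1)$ for $g\geq5$. We know of no better ones in the literature. We compute the simplicial volume of the elements of $\calM_g$ up to a bounded error.

\begin{thm_intro}\label{Mg:thm}
For every $g\geq2$ and every $M\in\calM_g$ we have
\[
\frac{22}{3}(g-1)\ \leq\ \|M,\bb M\|\ \leq\ \frac{22}{3}(g-1)+
\begin{cases}10/3&\text{if $g$ is even,}\\ 5&\text{if $g$ is odd.}\end{cases}
\]
\end{thm_intro}

\begin{cor_intro}\label{conj:cor}
Let $M\in\calM_g$, and let $N$ be a hyperbolic $3$-manifold with geodesic boundary.
\begin{enumerate}
\item If $\chi(\bb N)=2-2g$, then $\|M,\bb M\|\leq\|N,\bb N\|+5$.
\item If $\chi(\bb N)<2-2g$, then $\|M,\bb M\|<\|N,\bb N\|$.
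\end{enumerate}
\end{cor_intro}

Thus the least simplicial volume in $\overline\calM_g$ is $\frac{22}{3}g+O(1)$, and $\calM_g$ realizes it up to a universal additive constant. Moreover, a counterexample to the second part of the conjecture must have $\chi(\bb N)=-2$. We do not remove the additive constant, so the exact form of the conjecture is not settled here.

\subsection*{The method}
Consider a cycle with all its vertices on the boundary. The vertices of a lifted simplex are distributed among the boundary planes of the universal covering. Accordingly, the simplex has type $(1,1,1,1)$, $(2,1,1)$, $(3,1)$ or $(2,2)$. In the cycles of Theorem~\ref{upper:thm}, each ideal tetrahedron accounts for $1$, $2$, $4$ and $1/3$ simplices of these types. The construction is a version, with real coefficients, of the inflations of Jaco and Rubinstein~\cite{JR}, and the simplices of type $(2,2)$ play the role of their crossings. Sorting simplices by the way they meet the boundary is also the starting point of~\cite{BFP15,BFP17}.

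The hard part of Theorem~\ref{lower:thm} is to show that the fraction $1/3$ cannot be lowered, whatever the manifold and whatever cancellations occur among real cycles. We do this by writing down a bounded cocycle. It is the sum of an area term and of a correction supported on the circles of directions around short orthogeodesics. Sections~\ref{prel:sec}--\ref{lower:sec} construct this cocycle, Section~\ref{upper:sec} constructs the cycles, and Section~\ref{small:sec} deals with $\calM_g$ and with the optimality of the constants.

\section{Simplicial volume and boundary planes}\label{prel:sec}
After passing to a double covering we may assume that $M$ is oriented. Let $\Gamma=\pi_1(M)$. The universal covering $\wdtM$ is a convex subset of $\matH^3$ bounded by planes at positive distance from each other. The word \emph{plane} will always refer to one of these, and $X=\bb\wdtM$ is their union.

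\emph{All angles and areas are divided by $2\pi$.} So a right angle is $1/4$, and an ideal triangle has area $1/2$.

In the hyperboloid model, let $n_A$ be the outward unit normal of the plane $A$. We orient $A$ by means of $\det(n_A,\cdot,\cdot,\cdot)$, and we write $\ar(\cdot,\cdot,\cdot)$ for the signed area of a triangle in $A\cup\bb_\infty A$. Two distinct planes form an \emph{edge} $AB$. Its length $\ell_{AB}$ is their distance, so $\langle n_A,n_B\rangle=-\cosh\ell_{AB}$. The common perpendicular meets $A$ at the \emph{foot}
\[
p_{AB}=(n_B+\cosh\ell_{AB}\;n_A)/\sinh\ell_{AB}\ .
\]
For every plane $A$ and every $v\in A$ we fix a point $\xi_v\in\bb_\infty A$ which is not an endpoint of a geodesic through two feet. Since $\Gamma$ acts freely on $X$, this can be done equivariantly.

A \emph{cochain} is an alternating $\Gamma$-invariant function on a power of $X$.

\begin{lemma}\label{dual:lemma}
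Let $\lambda>0$, and let $F\colon X^3\to\R$ be a cochain which is equal to $\lambda\cdot\ar(\xi_v,\xi_{v'},\xi_{v''})$ on triples lying on one plane. Then $\delta F$ defines a class in $H^3(M,\bb M;\R)$ whose value on the fundamental class is $\pm\lambda\|\bb M\|/2$. In particular,
\[
\lambda\,\|\bb M\|\leq2\,\|\delta F\|_\infty\,\|M,\bb M\|\ .
\]
\end{lemma}
\begin{proof}
Choose an equivariant map $\wdtM\to X$, not necessarily continuous, which is the identity on $X$. Applying it to the vertices of lifted simplices turns $F$ into a singular cochain on $M$. On $\bb M$ this is $\lambda$ times a cocycle representing the area class, because moving vertices equivariantly inside $A\cup\bb_\infty A$ changes the area cocycle by a coboundary. Hence $\delta F(z)=F(\bb z)=\pm\lambda|\chi(\bb M)|$ for every fundamental cycle $z$.
\end{proof}

Set $\pi_A(v)=\xi_v$ if $v\in A$, and $\pi_A(v)=p_{AB}$ if $v\in B\neq A$. For a tuple of points of $X$, let $j_A$ be the number of its entries lying on $A$. Given real numbers $\kappa=(\kappa_1,\kappa_2,\kappa_3)$, we put $\kappa_0=0$ and
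\[
\beta_\kappa(v_0,v_1,v_2)=\sum_A\kappa_{j_A}\,\ar(\pi_Av_0,\pi_Av_1,\pi_Av_2)\ .
\]
Since $\ar$ is a cocycle, $\delta\beta_\kappa$ vanishes on quadruples lying on one plane, and on the other quadruples we have
\begin{equation}\label{beta:eq}
-\delta\beta_\kappa(v_0,\ldots,v_3)=\sum_A(\kappa_{j_A}-\kappa_{j_A-1})\sum_{v_i\in A}(-1)^i\,\ar(\pi_Av_0,\ldots,\widehat{\pi_Av_i},\ldots,\pi_Av_3)\ .
\end{equation}

\section{Geometric properties of truncated tetrahedra}\label{geom:sec}
For an edge $e=AB$ we set
\[
S_e=\sinh^2(\ell_e/2),\qquad \tau_e=\tanh(\ell_e/2)\ .
\]
Let $\matS_{AB}$ be the circle of half-planes bounded by the line through $p_{AB}$ and $p_{BA}$. It has length $1$. We identify it with the oriented circle of directions at $p_{AB}$ in $A$. Then $\matS_{BA}$ is the same circle with the opposite orientation. A third plane $C$ has a direction $\theta(C)\in\matS_{AB}$, which contains both $p_{AC}$ and $p_{BC}$. A point $v\in A\cup B$ has the direction $\theta(v)$ of $\xi_v$.

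\begin{lemma}\label{side:lemma}
For distinct planes $A,B,C$ put
\[
t_{AB}^C=\sqrt{\frac{S_{AB}(1+S_{AB})}{1+S_{AB}+S_{AC}+S_{BC}}}\ .
\]
If a nondegenerate triangle in $A\cup\bb_\infty A$ has angles $a_1$ at $p_{AB}$ and $a_2$ at $p_{AC}$, then
\[
\tan\pi a_1\,\tan\pi a_2\leq\min\{t_{AB}^C\,t_{AC}^B,\ \tau_{AB}\,\tau_{AC}\}\ .
\]
\end{lemma}
\begin{proof}
Let $d$ be the distance between the two feet. The left-hand side is at most $e^{-d}$, with equality when the third vertex is ideal. Write $s=S_{AB}$, $s'=S_{AC}$, $P=\sqrt{ss'(1+s)(1+s')}$ and $\mu=(1+s)(1+s')+S_{BC}$. The formula for the feet gives $2\cosh d=(\mu+ss')/P\geq\mu/P+P/\mu$. So $e^{-d}\leq P/\mu$, and this implies both bounds.
\end{proof}

\subsection*{Lengths and angles}
A \emph{tetrahedron} is a set $ABCD$ of four planes. Its \emph{triangle} in $A$ has vertices $p_{AB},p_{AC},p_{AD}$. Its \emph{wedge} at $e=AB$ is the arc of length $a_e\leq1/2$ joining $\theta(C)$ to $\theta(D)$. Thus $a_e$ is the angle of the triangle at $p_{AB}$.

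If the four normals are linearly dependent, the triangles are degenerate and at least two of the $a_e$ are equal to $1/2$. Otherwise the four planes are the truncation planes of a compact truncated tetrahedron with dihedral angles $a_e$. Recall that six positive numbers are the dihedral angles of a compact truncated tetrahedron if and only if their sum at each vertex is smaller than $1/2$, and that they determine it up to isometry~\cite{BB,FrPe}.

We need the standard relations between lengths and angles (see e.g.~\cite{FrPe}) in half-angle form. Fix the edge $e=AB$, write $s=S_{AB}$, $s'=S_{CD}$, and set
\[
m_C=S_{AC}+S_{BC},\qquad \mu_C=1+s+m_C,\qquad r_C=1/(1+m_C)\ ,
\]
and likewise for $D$. The angle $a_e$ is the angle between the projections of $n_C$ and $n_D$ to $\{n_A,n_B\}^\perp$. The vectors $n_A\pm n_B$ are orthogonal, with squared norms $-4s$ and $4(1+s)$. Computing the projections with them, we get
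\begin{equation}\label{angle:eq}
\cos2\pi a_e=\frac{\mu_C\mu_D-2s\,\big[(1+s)(1+s')-S_{AC}S_{BD}-S_{AD}S_{BC}\big]}{\sqrt{(\mu_C^2+4sS_{AC}S_{BC})(\mu_D^2+4sS_{AD}S_{BD})}}\ .
\end{equation}
Now put $\sigma_e=\sin^2\pi a_e$, $\sigma=\sigma_{AB}$, $\sigma'=\sigma_{CD}$ and
\begin{gather*}
k_A=\sigma_{AC}+\sigma_{AD},\qquad \nu_A=1-\sigma-k_A,\\
R=\sigma_{AC}\sigma_{BD}+\sigma_{AD}\sigma_{BC},\qquad Z=(1-\sigma)(1-\sigma')-R\ ,
\end{gather*}
with $k_B,\nu_B$ defined in the same way. For a nondegenerate tetrahedron we have $\nu_A,\nu_B>0$. The same computation, applied to the normals of the four lateral faces, gives
\begin{equation}\label{length:eq}
\cosh\ell_e=\frac{\nu_A\nu_B+2\sigma Z}{\sqrt{(\nu_A^2-4\sigma\sigma_{AC}\sigma_{AD})(\nu_B^2-4\sigma\sigma_{BC}\sigma_{BD})}}\ .
\end{equation}

\begin{lemma}\label{basic:lemma}
\begin{enumerate}
\item If $s\leq1$, then $\tan^2\pi a_e\geq s\,(r_C+r_D-1)$.
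\item If the tetrahedron is nondegenerate and $Z\geq0$, then $s\geq\sigma Z/(\nu_A\nu_B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $a_e<1/4$. Then~\eqref{angle:eq} yields $\sigma\geq s(1+s-m_Cm_D)/(\mu_C\mu_D)$. Therefore
\[
\frac{\sigma}{1-\sigma}\geq\frac{s(1+s-m_Cm_D)}{(1+s)(1+m_C)(1+m_D)}\geq\frac{s(1-m_Cm_D)}{(1+m_C)(1+m_D)}=s(r_C+r_D-1)\ .
\]
(2) The denominator in~\eqref{length:eq} is at most $\nu_A\nu_B$.
\end{proof}

\subsection*{Thin tetrahedra}
We attach to every edge the numbers
\[
u_e=\min\Big\{\frac18,\sqrt{\frac{S_e}{30}}\Big\},\qquad c_e=\frac{1-8u_e}{1-5u_e}\in[0,1],\qquad \rho_e=8-5c_e=\frac{3}{1-5u_e}\ .
\]
Notice that $1-c_e=\rho_eu_e$, and that $\rho_e\in[3,8]$ is a nondecreasing function of $\ell_e$.

\begin{defn}
A tetrahedron is \emph{thin} if $\sum_e\rho_ea_e<2$, the sum being taken over its six edges. Its wedges and its triangles are then also called thin.
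\end{defn}

Degenerate tetrahedra are not thin, since for them the sum is at least $3$.

\begin{prop}\label{thin:prop}
In a thin tetrahedron we have $\sum_eS_e<1$, and every edge satisfies
\[
u_e\leq a_e<1/4,\qquad \tan^2\pi a_e\leq2S_e\ .
\]
\end{prop}
\begin{proof}
The argument applies to every compact truncated tetrahedron, whether or not it comes from $\wdtM$.

\emph{Step 1: if $\sum S_e\leq1$, then $a_e\geq u_e$ and $\rho_ea_e\geq2S_e$ for every $e$.}
We have $m_C+m_D\leq1-s$, so $r_C+r_D-1\geq(1+s)/(3-s)$ by convexity. Lemma~\ref{basic:lemma} gives
\[
\tan^2\pi a_e\geq\frac{s(1+s)}{3-s}\geq s^2,\qquad \sin^2\pi a_e\geq\frac{s(1+s)}{3+s^2}\geq\frac s3\ .
\]
Hence $a_e\geq s/4$ and, since $3\pi^2<30$, also $a_e\geq u_e$. If $u_e=1/8$, then $\rho_ea_e=8a_e\geq2s$. Otherwise $\rho_ea_e\geq3u_e/(1-5u_e)\geq60u_e^2=2s$.

From now on the tetrahedron is thin.

\emph{Step 2: all the angles are acute, and $\tan^2\pi a_e\leq2S_e$.}
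At an edge with the largest angle we have
\[
Z-\nu_A\nu_B\geq(1-\sigma)^2-k_Ak_B-\nu_A\nu_B=k_A\nu_B+k_B\nu_A\geq0\ ,
\]
so $s\geq\sigma$. If $a_e\geq1/4$, then $s\geq1/2$ and $\rho_e=8$, which contradicts thinness. So all the $\sigma_e$ are smaller than $1/2$. At any edge we now have $R\leq k_A/2$, whence
\[
Z-\frac{1-\sigma'}{1-\sigma}\,\nu_A\nu_B=(1-\sigma')\Big(k_A+\frac{k_B\nu_A}{1-\sigma}\Big)-R\geq0\ .
\]
Thus $Z>0$ and $s\geq\sigma(1-\sigma')/(1-\sigma)\geq\frac12\tan^2\pi a_e$.

\emph{Step 3: $\sum\sigma_e<3/4$.}
It is enough to show that $\rho_ea_e\geq\frac83\sigma_e$. Put $y=\sin\pi a_e$, so that $a_e\geq y/\pi$ and $y^2<1/2$. The claim is clear if $\rho_e=8$. Otherwise Step 2 gives $5u_e\geq0.64\tan\pi a_e$. We use $\tan\pi a_e\geq y$ when $y\leq1/2$, and $\tan\pi a_e\geq2y/\sqrt3$ when $y\geq1/2$. In both cases $y(1-5u_e)\leq0.34$. So $\rho_ea_e\geq3y^2/(0.34\pi)\geq\frac83\sigma_e$.

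\emph{Step 4: $\sum S_e<1$.}
Multiply all the $\sigma_e$ by $\lambda\in(0,1]$. This gives a path of truncated tetrahedra, whose lengths tend to $0$ with $\lambda$. We claim that the lengths are nondecreasing in $\lambda$. After dividing the numerator and the denominator of~\eqref{length:eq} by $\nu_A\nu_B$, the denominator is decreasing in $\lambda$. So it is enough to consider $\sigma Z/(\nu_A\nu_B)$. Its logarithmic derivative with respect to $\log\lambda$ is
\[
\frac1{\nu_A}+\frac1{\nu_B}-1-\frac{\sigma+\sigma'-2\sigma\sigma'+2R}{Z}\ .
\]
Put $k=k_A+k_B<3/4$ and $q=2(1-\sigma)\in(1,2]$. Then $\nu_A+\nu_B=q-k$, $R\leq k^2/4$, $Z\geq(q-k^2)/4$ and $\sigma+\sigma'-2\sigma\sigma'\leq1/2$. So the derivative is at least
\[
\frac{2+k}{q-k}-\frac{2+2k^2}{q-k^2}\ .
\]
The ratio $(q-k^2)/(q-k)$ is decreasing in $q$, so it suffices to check the sign for $q=2$. There we have $(2+k)(2-k^2)-(2+2k^2)(2-k)=k(4-6k+k^2)\geq0$. This proves the claim.

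It follows that all the tetrahedra of the path are thin. By Step 1, none of them has $\sum S_e=1$. By continuity $\sum S_e<1$, and Step 1 now gives $a_e\geq u_e$.
\end{proof}

The next lemma uses the convex hull argument which underlies Kojima's canonical decomposition~\cite{Kojima}.

\begin{lemma}\label{disjoint:lemma}
The wedges of distinct thin tetrahedra at a common edge have disjoint interiors.
\end{lemma}
\begin{proof}
Let $\Delta$ be thin. The Gram matrix of its normals is $2(\mathrm{Id}-S)-\mathbf 1\mathbf 1^T$, where $S$ has the entries $S_{AB}$ off the diagonal and $0$ on it, and $\mathbf 1=(1,1,1,1)^T$. The row sums of $S$ are smaller than $1$. Hence the entries $\lambda_A$ of $(\mathrm{Id}-S)^{-1}\mathbf 1$ are at least $1$. Put $\Lambda=\sum\lambda_A$ and $z_\Delta=\sum\lambda_An_A/(\Lambda-2)$. Then $\langle z_\Delta,n_A\rangle=-1$ for $A\in\Delta$, while $\langle z_\Delta,n_E\rangle\leq-\Lambda/(\Lambda-2)<-1$ for every other plane $E$.

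Let $\Delta'\neq\Delta$ be thin. The functional $\langle z_\Delta-z_{\Delta'},\cdot\rangle$ vanishes on the common normals. It is positive on the other normals of $\Delta$, and negative on the other normals of $\Delta'$. So it separates the two wedges at any common edge.
\end{proof}

\begin{lemma}\label{gap:lemma}
Suppose that $ABC$ is contained in a thin tetrahedron, that $ABDE$ is thin, and that $D\neq C$. Let $a$ be the distance between $\theta(C)$ and $\theta(D)$ in $\matS_{AB}$, and let $a'$ be the distance between $\theta(D)$ and $\theta(E)$. Then $\pi(a+a')\geq\arctan t_{AB}^C$.
\end{lemma}
\begin{proof}
Put $Y=r_C+r_D-1$, $Y'=r_D+r_E-1$ and $\zeta=(1+s)/(1+s+m_C)\leq1$, so that $t_{AB}^C=\sqrt{s\zeta}<1$. Since $m_C\leq1-s$ and $m_D+m_E\leq1-s$, we have $Y\geq0$ and $Y'\geq1/3$. By Lemma~\ref{basic:lemma} and the superadditivity of the tangent, it suffices to prove that $(\sqrt Y+\sqrt{Y'})^2\geq\zeta$.

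If $Y\geq Y'$, the left-hand side is at least $4Y'>1$. Otherwise it is at least $3Y+Y'$, and
\[
3Y+Y'-\zeta=(3r_C-\zeta)+(4r_D+r_E)-4\ .
\]
The first bracket is smallest for $m_C=1-s$. The second one is smallest for $m_D=1-s$ and $m_E=0$. So the expression is at least $\frac7{2-s}-\frac{1+s}2-3\geq0$.
\end{proof}

\section{Selecting wedges}\label{select:sec}
Fix a plane $A$ and a point $v\in A$, and write $\xi=\xi_v$. At every foot of $A$, the direction $\theta(v)$ and its antipode $v^*$ cut the circle of directions into two open \emph{halves}. By our choice of $\xi$, neither point is the direction of a plane. We say that $\xi$ is \emph{behind} a vertex of a triangle if the angle at that vertex contains $v^*$. This happens for at most one vertex.

\begin{prop}\label{select:prop}
At every edge $e=AB$ one can select a set $N_v(e)$ of thin wedges so that the following conditions hold.
\begin{enumerate}
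\item A thin wedge containing $\theta(v)$ is selected. Every other selected wedge lies in one of the halves, and each half contains at most one of them. In particular $\#N_v(e)\leq3$.
\item Between $\theta(v)$ and a selected wedge $W$ there is at most one thin wedge. If there is one, it shares an endpoint with $W$.
\item The selected wedges lie within distance $b_e=\frac2\pi\arctan\sqrt{2S_e}$ of $\theta(v)$.
\item Every thin triangle in $A$ has at most one unselected wedge, not counting the wedge at a vertex behind which $\xi$ lies.
\end{enumerate}
\end{prop}
\begin{proof}
Call a side of a thin triangle $T$ an \emph{exit} if its line separates $T$ from $\xi$. There are two cases. Either $T$ has one exit, and its wedge at the opposite vertex contains $\theta(v)$. Or $T$ has two exits, and $\xi$ is behind their common vertex.

Let $pp'$ be an exit of $T$, where $p=p_{AB}$ and $p'=p_{AC}$. Let $I_p$ and $I_{p'}$ be the angles of the triangle $pp'\xi$, regarded as arcs of directions. They are adjacent to the wedges of $T$. By Lemma~\ref{side:lemma} we may name the endpoints so that $\tan\pi|I_p|\leq t_{AB}^C$. In particular $|I_p|<1/4$. We choose one endpoint of the exit as follows.

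\begin{enumerate}[(a)]
\item If $I_p$ contains no thin wedge, we choose $p$.
\end{enumerate}
Otherwise, Lemmas~\ref{disjoint:lemma} and~\ref{gap:lemma} show that $I_p$ contains exactly one thin wedge, and that this wedge belongs to a thin triangle $T'=pp'o$ on the other side of $pp'$. Then $po$ is an exit of $T'$, while $pp'$ is not.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item If $\xi$ is not behind $o$, then $I_{p'}$ is strictly contained in a wedge of $T'$. We choose $p'$.
\item If $\xi$ is behind $o$, we choose $p$, and we \emph{delete} the wedge of $T'$ at $p$.
\end{enumerate}
The \emph{candidates} are the thin wedges containing $\theta(v)$ and, for every thin $T$ and every exit of $T$, the wedge of $T$ at the chosen endpoint. We select the candidates that have not been deleted.

If $\xi$ is behind an endpoint of an exit, the arc at that endpoint is longer than $1/4$, because thin wedges are acute. So that endpoint is never chosen. Hence every thin triangle has two candidate wedges. A triangle $T'$ loses a wedge only when $\xi$ is behind one of its vertices, and only to the unique thin triangle across its side which is not an exit. So it loses at most one wedge, and (4) follows.

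The arc between $\theta(v)$ and a candidate is shorter than $1/4$. It contains no thin wedge in cases (a) and (b), and exactly one, adjacent to the candidate, in case (c). This proves (2). By Lemma~\ref{disjoint:lemma}, each half contains at most one candidate of each of these two kinds. If it contains both, then the first one has been deleted by the second. A wedge containing $\theta(v)$ is never deleted, so (1) holds. Finally, both the arc and the candidate have length at most $\frac1\pi\arctan\sqrt{2S_e}$ by Proposition~\ref{thin:prop}. This gives (3).
\end{proof}

We make these selections equivariantly in $v$. Points of $A$ and points of $B$ both select wedges in the circle $\matS_{AB}$.

\subsection*{Sawtooth functions}
For $z\in\matS_{AB}$, let $h_z(\theta)=\frac12-|[z,\theta]|$, where $[z,\theta]$ is the positively oriented arc from $z$ to $\theta$. For an arc $W$, let $h_W$ be the average of $h_z$ over $z\in W$. Then $|h_W|\leq1/2$, and for $I=[\theta,\theta']$ we have
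\begin{equation}\label{saw:eq}
h_W(\theta')-h_W(\theta)=\frac{|I\cap W|}{|W|}-|I|\ .
\end{equation}
Outside $W$, the function $h_W$ agrees with the sawtooth of the midpoint of $W$. Reversing the orientation of the circle changes the signs of all these functions.

For a thin wedge $W$ at $e=AB$ and for $v\in A$, we set $g_W(v)=0$ if $W\in N_v(e)$, and $g_W(v)=h_W(\theta(v))$ otherwise.

\begin{lemma}\label{square:lemma}
Let $v,v'\in A$. As $W$ ranges over the thin wedges at $e$, the numbers $d_W=g_W(v')-g_W(v)$ lie in an interval of length $1$ containing $0$.
\end{lemma}
\begin{proof}
We may assume that $I=[\theta(v),\theta(v')]$ has length $a\leq1/2$. If $W$ is selected by $v$ or by $v'$, then $|d_W|\leq1/2$. If it is selected by neither, then it contains neither endpoint of $I$. In this case $d_W=1-a$ if $W\subseteq I$, and $d_W=-a$ otherwise. So we are done unless some $W_0\subseteq I$ is selected by neither point.

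Suppose that such a $W_0$ exists. We show that all the $d_W$ lie in $[-a,1-a]$. By symmetry it is enough to consider a wedge $W$ selected by $v$ but not by $v'$. Then $d_W=h_W(\theta(v'))$. If this is smaller than $-a$, the midpoint of $W$ lies in $[\theta(v'),v^*]$. So both $W_0$ and $\theta(v')$ lie between $\theta(v)$ and $W$, in this order. By Proposition~\ref{select:prop}(2), $\theta(v')$ is then a common endpoint of $W_0$ and $W$. This contradicts the choice of $\xi_{v'}$.
\end{proof}

\subsection*{An estimate for arbitrary triangles}
Consider an arc $I\subseteq\matS_{AB}$ of length $a\leq1/2$ and a subset $N\subseteq N_v(e)$. Dropping the index $e=AB$, we set
\[
j=\sum_{W\in N}\frac{|I\cap W|}{|W|},\qquad L(I,N)=c\,(j-a\cdot\#N)\ .
\]
We have $j\leq\#N\leq3$. Thin wedges have disjoint interiors and length at least $u$, so also $j\leq a/u$. Moreover
\begin{equation}\label{L:eq}
c\,(j-3a)\leq L(I,N)\leq c\,j\,(1-a)\ .
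\end{equation}
The following lemma controls the simplices with the wrong orientation.

\begin{lemma}\label{corner:lemma}
Consider a triangle in $A\cup\bb_\infty A$. At each vertex $p_i$ which is a foot, let $I_i$ be the angle, let $a_i=|I_i|$, and let $L_i=L(I_i,N_i)$, where $N_i$ is any set of wedges selected by $v$ at $p_i$.
\begin{enumerate}
\item If $p_1,p_2$ are distinct feet and $p_3=\xi_v$, then
\[
\sum_{i=1}^2\big(L_i+(6+c_i)a_i\big)\leq6\ .
\]
\item Suppose that $p_1,p_2,p_3$ are distinct feet, possibly collinear. Put $\delta_i=1$ if $v^*\in I_i$, and $\delta_i=0$ otherwise. Then
\[
\sum_{i=1}^3\big(L_i+(8-2c_i)a_i+2c_i\delta_i\big)\leq7\ .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
At each foot we put
\[
E=cj(1-a)+(8-c)a,\qquad E'=E-ca,\qquad \omega=\frac{\tan\pi a}{\tau},\qquad \phi=\frac{\arctan\omega}{\pi}\geq a\ .
\]
By Lemma~\ref{side:lemma}, $\phi_i+\phi_k\leq1/2$ for $i\neq k$. This is also true for degenerate triangles, with $\phi=1/2$ at the straight angle. We start with three bounds at a single vertex:
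\begin{gather}
E\leq3+4a,\qquad\text{and}\quad E'\leq2+4a\ \text{ if }j\leq2\ ;\label{E1:eq}\\
E\leq8\phi\ \text{ if }\omega\leq1\text{ or }c=0,\qquad\text{and}\quad E\leq2\omega\ \text{ if }\omega\geq1\ ;\label{E2:eq}\\
a\leq\bar a(\phi):=\tfrac1\pi\arctan\big(\tan(\pi\phi)/\sqrt3\big)\quad\text{if }c>0\ .\label{E3:eq}
\end{gather}
The first line follows from $j\leq3$ and $c\leq1$. If $c>0$, then $u<1/8$ and $\tau=\sqrt{30}\,u/\sqrt{1+30u^2}<1/\sqrt3$, which gives~\eqref{E3:eq}. Notice that $\bar a(1/4)=1/6$ and that $\bar a$ has slope smaller than $2$. If $c=0$, then $E=8a\leq8\phi$. If $c>0$, we use $j\leq a/u$, $a\leq\omega\tau/\pi$ and the Cauchy--Schwarz inequality $1+2u\leq\sqrt{34/30}\,\sqrt{1+30u^2}$ to get
\[
E\leq\frac{\omega\tau}{\pi}\Big(\frac cu+8-c\Big)\leq\frac{\sqrt{34}}{\pi}\cdot\frac{1+4u-12u^2}{1+2u}\,\omega\leq\frac{\sqrt{34}}{\pi}\cdot1.075\,\omega\leq2\omega\ .
\]
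Since $2\omega\leq8\phi$ for $\omega\leq1$ and $2\omega\geq8\phi$ for $\omega\geq1$, this proves~\eqref{E2:eq}.

(1) The sum is at most $E_1+E_2$. Let $\phi_1\geq\phi_2$. If $\phi_1\leq1/4$, it is at most $4$. Otherwise it is at most $(3+4\phi_1)+(4-8\phi_1)\leq6$.

(2) Suppose first that all the $c_i\delta_i$ vanish, and let $\phi_1$ be the largest of the $\phi_i$. If $\phi_1\leq1/4$, the sum is at most $6$. Otherwise $E_2+E_3\leq8-16\phi_1$. For $\phi_1\geq1/3$ the sum is at most $11-12\phi_1\leq7$. For $\phi_1\in[1/4,1/3]$ it is at most $2\tan\pi\phi_1+8-16\phi_1$, a convex function which is smaller than $7$ at both endpoints.

Suppose now that $\delta_3=1$ and $c_3>0$. We omit the index $3$ from the notation. Put $K=c(2+j)\leq5c$ and $\vare=\frac12-a$. We have to show that
\[
E_1'+E_2'+D\leq7,\qquad\text{where}\quad D=K(1-a)+8a\ .
\]
If $j>0$, then Proposition~\ref{select:prop}(3) gives $ju\leq b-\vare$, because $I$ contains $v^*$. The function $b=\frac2\pi\arctan(\sqrt{60}\,u)$ is concave, and its tangent at $u=1/\sqrt{180}$ shows that $b\leq0.058+3.7u$. Since $j=K/c-2$, we obtain
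\[
\vare\leq0.058+(5.7-K)u-\frac{3Ku^2}{1-8u}\ .
\]
The quadratics $38.6u^2-6.5u+0.275$ and $35.6u^2-5.316u+0.202$ have no real roots. Therefore, when $j>0$,
\begin{equation}\label{K:eq}
K\geq1.4\ \Longrightarrow\ \vare<1/3,\qquad\qquad K\geq2\ \Longrightarrow\ \vare<0.26\ .
\end{equation}

\emph{Case 1: $\omega\leq1$.} Here $a\leq1/6$. If $K\leq1.4$, then $D\leq5/2$. If $K>1.4$, then $j=0$ by~\eqref{K:eq}. So $c>0.7$ and $u<1/15$. As $c\leq1-3u$ and $a\leq\tau/\pi\leq1.75u$, we get $D\leq2c+6.6a\leq2+5.55u<5/2$.

It remains to see that $E_1'+E_2'\leq9/2$. Each of $I_1,I_2$ is a point or lies in one half, so $j_1,j_2\leq2$ by Proposition~\ref{select:prop}(1). Let $\phi_1\geq\phi_2$. If $\omega_1\leq1$ or $c_1=0$, then $E_1'+E_2'\leq8(\phi_1+\phi_2)\leq4$. Otherwise $E_2'\leq4-8\phi_1$. For $\omega_1\leq3/2$ we use the bound $2\omega_1+4-8\phi_1$, which is convex in $\phi_1$ and smaller than $4.498$ at both endpoints. For $\omega_1\geq3/2$ we use the bound $6+4\bar a(\phi_1)-8\phi_1$, which is decreasing and smaller than $4.41$ at $\omega_1=3/2$.

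\emph{Case 2: $\omega>1$ and $K\leq2$.} Then $D\leq2+6a\leq3+12(\phi-\frac14)$ by~\eqref{E3:eq}, while $E_1'+E_2'\leq4-16(\phi-\frac14)$.

\emph{Case 3: $\omega>1$ and $K>2$.} Then $j>0$ and $\vare<0.26$. Moreover $c>2/5$, so $u<1/10$. Since $E_1'+E_2'\leq16(\frac12-\phi)\leq\frac{16}{\pi}\tau\tan\pi\vare$, the total is at most
\[
5c\Big(\frac12+\vare\Big)+4-8\vare+\frac{16\sqrt{30}}{\pi}\,u\tan\pi\vare\ .
\]
This is convex in $\vare$. At $\vare=0$ it is at most $6.5$. At $\vare=0.26$, using $c\leq1-3u-15u^2$, it is at most $5.72+18.4u-57u^2\leq6.99$.
\end{proof}

\section{Proof of Theorem~\ref{lower:thm}}\label{lower:sec}
In this section we prove the inequality. Its sharpness is proved in Section~\ref{small:sec}.

Throughout, $A,B,C,D$ are distinct planes, and $v,v',v''\in A$, $w,w'\in B$, $x\in C$, $y\in D$. Working in the oriented circle $\matS_{AB}$, with $e=AB$, we define
\begin{align*}
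\psi(v,w)&=c_e\sum_{W\in N_w(e)}g_W(v)\ ,\\
\eta(v,w;C)&=c_e\Big(h_{v^*}+h_{w^*}+\sum_{W\in N_v(e)\cap N_w(e)}h_W\Big)(\theta(C))\ .
\end{align*}
Observe that $\eta(w,v;C)=-\eta(v,w;C)$. Let $\gamma$ be the cochain such that
\begin{gather*}
\gamma(v,w,x)=\eta(v,w;C)+\eta(w,x;A)+\eta(x,v;B)\ ,\\
\gamma(v,v',w)=\psi(v,w)-\psi(v',w),\qquad \gamma(v,v',v'')=0\ .
\end{gather*}
We set $F=\beta_{(4,10,22)}+\gamma$ and $\Omega=-\delta F$. By Lemma~\ref{dual:lemma},
\[
11\,\|\bb M\|\leq\|\Omega\|_\infty\,\|M,\bb M\|\ .
\]
So the inequality of Theorem~\ref{lower:thm} is a consequence of the following.

\begin{prop}
We have $\|\Omega\|_\infty\leq6$.
\end{prop}
\begin{proof}
The cocycle $\Omega$ vanishes on quadruples lying on one plane. We examine the four other types, using~\eqref{beta:eq} with the increments $4$, $6$ and $12$.

\emph{Type $(3,1)$.} Here $\delta\gamma(v,v',v'',w)=0$. So $\Omega=12\,\ar(\xi_v,\xi_{v'},\xi_{v''})=\pm6$ or $0$.

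\emph{Type $(2,2)$.} The area term vanishes on $(v,v',w,w')$. In the notation of Lemma~\ref{square:lemma},
\[
\gamma(v,v',w')-\gamma(v,v',w)=c_e\Big(\sum_{W\in N_w(e)}d_W-\sum_{W\in N_{w'}(e)}d_W\Big)\ .
\]
Each sum has at most three terms, and all the terms lie in an interval of length $1$ containing $0$. So this expression has absolute value at most $3$. The same holds for the other two faces, by exchanging $A$ and $B$.

\emph{Type $(2,1,1)$.} We have
\[
\delta\gamma(v,v',w,x)=\Big[\eta(\cdot,w;C)+\psi(\cdot,w)\Big]_v^{v'}-\Big[\eta(\cdot,x;B)+\psi(\cdot,x)\Big]_v^{v'}\ .
\]
Up to a term which does not depend on $v$, the sum $\eta(v,w;C)+\psi(v,w)$ is equal to
\[
H(v,w;C)=c_e\Big(h_{v^*}(\theta(C))+\sum_{W\in N_w(e)\setminus N_v(e)}\big(h_W(\theta(v))-h_W(\theta(C))\big)\Big)\ .
\]
Hence $\Omega(v,v',w,x)=J(v')-J(v)$, where
\[
J(v)=6\,\ar(\xi_v,p_{AB},p_{AC})-H(v,w;C)+H(v,x;B)\ .
\]
It is enough to show that $|J(v)|\leq3$. Exchanging $w$ and $x$ changes the sign of $J$, so we may assume that the triangle $(\xi_v,p_{AB},p_{AC})$ is positively oriented. Its angles are then the arcs $I_1=[\theta(C),\theta(v)]\subseteq\matS_{AB}$ and $I_2=[\theta(v),\theta(B)]\subseteq\matS_{AC}$, and its area is $\frac12-a_1-a_2$. By~\eqref{saw:eq},
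\[
J(v)=3-\sum_{i=1}^2\big(L(I_i,N_i)+(6+c_i)a_i\big)\ ,
\]
where $N_1=N_w(AB)\setminus N_v(AB)$ and $N_2=N_x(AC)\setminus N_v(AC)$.

The sum is nonnegative by~\eqref{L:eq}. The sets $N_i$ are not selected by $v$, but each of them consists of at most three thin wedges. This is the only property of the $N_i$ which is used in~\eqref{L:eq} and in the proof of Lemma~\ref{corner:lemma}(1), so that proof shows that the sum is at most $6$. Thus $|J(v)|\leq3$.

\emph{Type $(1,1,1,1)$.} We order the points so that $\det(n_A,n_B,n_C,n_D)\geq0$. Then the four areas in~\eqref{beta:eq} appear with the positive sign, and their sum is $2-2\sum_ea_e$. The edge $e=AB$ contributes $\eta(v,w;D)-\eta(v,w;C)$ to $\delta\gamma(v,w,x,y)$, and its wedge is $I_e=[\theta(C),\theta(D)]$. Put $L_e=L(I_e,N_v(e)\cap N_w(e))$, and let $\delta_e$ be the number of points among $v^*,w^*$ which lie in $I_e$. With the same notation at the other edges, \eqref{saw:eq} gives
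\begin{equation}\label{Omega:eq}
\Omega(v,w,x,y)=8-\sum_e\big(L_e+(8-2c_e)a_e+c_e\delta_e\big)\ .
\end{equation}
Let us add up the inequalities of Lemma~\ref{corner:lemma}(2) for the four triangles of $ABCD$. This shows that twice the sum in~\eqref{Omega:eq} is at most $28$. So $\Omega\geq-6$.

If $ABCD$ is not thin, then $L_e\geq-3c_ea_e$ gives $\Omega\leq8-\sum\rho_ea_e\leq6$.

Suppose finally that $ABCD$ is thin. Let $f_e\in\{0,1,2\}$ be the number of ends of $e$ whose point does not select the wedge $I_e$. By~\eqref{L:eq}, we have $L_e\geq c_e(1-f_e-3a_e)$. Applying Proposition~\ref{select:prop}(4) to the four triangles, we get $\sum c_ef_e\leq4+\sum c_e\delta_e$. Therefore
\[
\Omega\leq12-\sum_ec_e-\sum_e\rho_ea_e=6-\sum_e\rho_e(a_e-u_e)\leq6\ ,
\]
where the last inequality comes from Proposition~\ref{thin:prop}.
\end{proof}

\section{Proof of Theorem~\ref{upper:thm}}\label{upper:sec}
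We prove the following more precise statement.

\begin{prop}\label{upper:prop}
Let $\mathcal T$ be an ideal triangulation of $M$ with $t$ tetrahedra. Then $\|M,\bb M\|\leq\frac{22}3t$. If $\mathcal T$ has $m$ edges, all of the same valence $k$, and $k$ is a multiple of $6$, then
\[
\|M,\bb M\|\leq\frac{22}{3}\,t-\frac{48+20\gcd(k,12)}{72}\,m\ .
\]
\end{prop}

We may again assume that $M$ is oriented. We work with alternating chains $[x_0,\ldots,x_i]$ on $X$, modulo $\Gamma$ and modulo the tuples lying on one plane. By alternating over the straight simplices with these vertices, a cycle of this kind gives a singular relative cycle of no larger norm.

\subsection*{The pattern}
Take three abstract tetrahedra $\Delta_1=(0124)$, $\Delta_2=(0123)$ and $\Delta_3=(1235)$. We pair their twelve faces as in the table below. For each pairing we also list the vertices that \emph{move}, named as in the left-hand face. They move in the given order when we cross from left to right, and in the reverse order when we cross back.
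\[
\begin{array}{clc}
&\text{pairing}&\text{moves}\\\hline
\text{(i)}&\Delta_1(012)\to\Delta_2(012)&\text{none}\\
\text{(ii)}&\Delta_2(123)\to\Delta_3(123)&\text{none}\\
\text{(iii)}&\Delta_1(124)\to\Delta_3(125)&1\\
\text{(iv)}&\Delta_2(230)\to\Delta_3(235)&2\\
\text{(v)}&\Delta_1(014)\to\Delta_1(024)&0,\text{ then }1\\
\text{(vi)}&\Delta_2(301)\to\Delta_3(135)&3,\text{ then }0
\end{array}
\]
The eighteen edges form four cycles. Three of them are \emph{short}: they consist of the three edges $12$, of the two edges $23$, and of the edge $04$. Along a short cycle one end of the edge moves once, and the other end does not move. The \emph{long} cycle has length $12$:
\begin{multline*}
\Delta_1(01),\ \Delta_2(01),\ \Delta_3(35),\ \Delta_2(30),\ \Delta_3(13),\ \Delta_2(13),\\
\Delta_3(51),\ \Delta_1(41),\ \Delta_1(42),\ \Delta_3(52),\ \Delta_2(02),\ \Delta_1(02)\ .
\end{multline*}
Along it the first end moves twice, then the second end moves six times, and then the first end moves once. Cyclically, there is one block of three moves of the first end, and one block of six moves of the second end.

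\subsection*{Labelled tetrahedra}
We regard the tetrahedra of the lifted triangulation of $\wdtM$ as truncated, so that each of their four corners lies on a plane. A \emph{labelling} is a bijection between the corners and the vertices of one of the $\Delta_i$. Each tetrahedron has $72$ labellings. Given a labelled tetrahedron and one of its faces, the table determines a labelling of the adjacent tetrahedron.

We now assign to each labelled corner a point of its plane. A corner labelled $2$, $3$ or $4$ gets the endpoint, at that corner, of the edge labelled $12$, $23$ or $04$ respectively. The remaining corners copy the point of an adjacent corner, in this order:
\begin{itemize}
\item $\Delta_3(5)$ from $\Delta_1(4)$, across (iii);
\item $\Delta_2(0)$ and $\Delta_2(1)$ from $\Delta_3(5)$, across (iv) and (vi) respectively;
\item $\Delta_1(0)$ and $\Delta_1(1)$ from $\Delta_2(0)$ and $\Delta_2(1)$, across (i);
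\item $\Delta_3(1)$ from $\Delta_2(1)$, across (ii).
\end{itemize}
This rule is equivariant. One reads from the table that a vertex which does not move has the same point on the two sides of a face.

\subsection*{The cycle}
Start from the sum of the $72t$ quadruples of points associated to the labelled tetrahedra, each oriented as its tetrahedron. Every pairing occurs $24t$ times. At each occurrence we pass from the triple of points on one side to the triple on the other side by performing the moves in order. For a move $[v,w,x]\to[v',w,x]$ we add the simplex $\pm[v,v',w,x]$, which has boundary
\[
\pm\big([v',w,x]-[v,w,x]+[v,v',x]-[v,v',w]\big)\ .
\]
The sign is chosen so that the first two terms cancel the mismatch across the face. This adds $6\cdot24t=144t$ simplices.

What is left of the boundary is carried by the edges. Following labelled tetrahedra around an edge of the lifted triangulation, the points at its two ends describe a closed path of pairs $(v,w)$, in which one coordinate changes at each step. Encode a step $(v,w)\to(v',w)$ by $[v,v',w]$, and a step $(v,w)\to(v,w')$ by $-[v,w,w']$. The remaining boundary is the sum of these closed paths, with signs.

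We fill each path by two operations. A simplex $[v,v',v'',w]$ merges two consecutive steps of the same end. A simplex $[v,v',w,w']$ exchanges two consecutive steps of different ends. A closed path with $N$ steps of a single end is filled by at most $\max\{N-2,0\}$ simplices.

A path lying over the long cycle has $n$ blocks for each end, and $N=9n$ steps. If $n=1$, it splits into two closed paths of the previous kind, and costs $N-4$ simplices. If $n\geq2$, we first reduce each block to one step, at the cost of $N-2n$ simplices. One exchange and two merges then lower $n$ by one, and when $n=2$ a last exchange fills the path. In both cases the cost is $N+n-5$.

An edge of valence $k$ and a cycle of length $l$ of the pattern give $4kl$ labelled wedges. These form $4\gcd(k,l)$ closed paths, which together run $4k$ times through the cycle of the pattern. So the paths around the edge have $4k(1+1+1+9)=48k$ steps in total, and the sum of their $n$'s is $4k$. The valences add up to $6t$. We have thus built a cycle $z$ with
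\[
\|z\|\leq72t+144t+288t+24t=528t\ .
\]
If $k$ is a multiple of $6$, then around each edge there are $4(3+2+1)=24$ paths over the short cycles, each saving $2$ simplices. There are also $4\gcd(k,12)$ paths over the long cycle, each saving $5$.

It remains to check that $z$ represents $72$ times the fundamental class. By~\eqref{beta:eq}, the cocycle $\delta\beta_{(1,1,1)}$ only depends on the planes of its four arguments, and it vanishes unless these are distinct. So its value on $z$ is $72\,\Sigma$, where $\Sigma$ is the sum of its values on the tetrahedra of $\mathcal T$. Now subdivide the truncated tetrahedra barycentrically. In the proof of Lemma~\ref{dual:lemma}, send the barycentre of each cell to a plane meeting that cell. Sperner's lemma shows that $\Sigma$ is the value of the cocycle on the fundamental class, and this is nonzero. Hence $z/72$ is a fundamental cycle, and Proposition~\ref{upper:prop} is proved.\qed

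\section{Small hyperbolic manifolds with geodesic boundary}\label{small:sec}
The set $\calM_g$ is nonempty for every $g\geq2$ (see~\cite{Miy,FMP}). If $M\in\calM_g$, then $\|\bb M\|=4(g-1)$. Since $\chi(M)=1-g$, an ideal triangulation of $M$ with $g$ tetrahedra has a single edge, whose valence is $6g$.

\begin{proof}[Proof of Theorem~\ref{Mg:thm}]
The lower bound is the inequality of Theorem~\ref{lower:thm}. Proposition~\ref{upper:prop} gives $\|M,\bb M\|\leq\frac{22}3g-4$ if $g$ is even, and $\|M,\bb M\|\leq\frac{22}3g-\frac73$ if $g$ is odd.
\end{proof}

For $M_g\in\calM_g$ we obtain
\[
\lim_{g\to\infty}\frac{\|M_g,\bb M_g\|}{\|\bb M_g\|}=\frac{11}{6},\qquad
\lim_{g\to\infty}\frac{\|M_g,\bb M_g\|}{g}=\frac{22}{3}\ .
\]
This shows that the constants of Theorems~\ref{lower:thm} and~\ref{upper:thm} are optimal, and completes their proofs.

\begin{proof}[Proof of Corollary~\ref{conj:cor}]
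In case (1), Theorem~\ref{lower:thm} gives $\|N,\bb N\|\geq\frac{22}3(g-1)$, and we conclude by Theorem~\ref{Mg:thm}. In case (2), the number $\chi(\bb N)=2\chi(N)$ is even, so $\|\bb N\|\geq4g$. Hence $\|N,\bb N\|\geq\frac{22}3g>\|M,\bb M\|$.
\end{proof}

We close with two comparisons. First, Frigerio and Moraschini~\cite{FM} proved that $\|M,\bb M\|\leq K_3\|M\|_{\mathcal I}$ for a universal constant $K_3$, where $\|M\|_{\mathcal I}$ is the ideal simplicial volume, and that $\|M_g\|_{\mathcal I}=g$. By Theorem~\ref{Mg:thm}, any such constant is at least $22/3$. Second, $\vol(M_g)/g$ tends to $4G$ (see~\cite{Miy}). So the ratio between the two sides of Jungreis' inequality for $M_g$ converges to $11v_3/(6G)\approx2.03$.

\begin{thebibliography}{BFP17}

\bibitem[BB02]{BB} X.~Bao and F.~Bonahon, \emph{Hyperideal polyhedra in hyperbolic $3$-space}, Bull. Soc. Math. France \textbf{130} (2002), 457--491.

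\bibitem[BFP15]{BFP15} M.~Bucher, R.~Frigerio and C.~Pagliantini, \emph{The simplicial volume of $3$-manifolds with boundary}, J. Topol. \textbf{8} (2015), 457--475.

\bibitem[BFP17]{BFP17} M.~Bucher, R.~Frigerio and C.~Pagliantini, \emph{A quantitative version of a theorem by Jungreis}, Geom. Dedicata \textbf{187} (2017), 199--218.

\bibitem[FMP03]{FMP} R.~Frigerio, B.~Martelli and C.~Petronio, \emph{Complexity and Heegaard genus of an infinite class of compact $3$-manifolds}, Pacific J. Math. \textbf{210} (2003), 283--297.

\bibitem[FM21]{FM} R.~Frigerio and M.~Moraschini, \emph{Ideal simplicial volume of manifolds with boundary}, Int. Math. Res. Not. (2021), arXiv:1802.05223.

\bibitem[FPa10]{FP} R.~Frigerio and C.~Pagliantini, \emph{The simplicial volume of hyperbolic manifolds with geodesic boundary}, Algebr. Geom. Topol. \textbf{10} (2010), 979--1001.

\bibitem[FPe04]{FrPe} R.~Frigerio and C.~Petronio, \emph{Construction and recognition of hyperbolic $3$-manifolds with geodesic boundary}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3243--3282.

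\bibitem[Gro82]{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

\bibitem[JR14]{JR} W.~Jaco and J.~H.~Rubinstein, \emph{Inflations of ideal triangulations}, Adv. Math. \textbf{267} (2014), 176--224.

\bibitem[Jun97]{Jung} D.~Jungreis, \emph{Chains that realize the Gromov invariant of hyperbolic manifolds}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 643--648.

\bibitem[Koj92]{Kojima} S.~Kojima, \emph{Polyhedral decomposition of hyperbolic $3$-manifolds with totally geodesic boundary}, Aspects of low-dimensional manifolds, Adv. Stud. Pure Math. \textbf{20} (1992), 93--112.

\bibitem[Miy94]{Miy} Y.~Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology \textbf{33} (1994), 613--629.

\bibitem[Thu79]{Thurston} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton, 1979.

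\end{thebibliography}

\end{document}
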